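\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{prp}{Proposition}[section]
\newtheorem{lem}[prp]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[prp]{Remark}

\title{Gradient-dependent reactions and non-existence of weak solutions
for reaction-diffusion systems with control of mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
M.~Pierre asked how far the global existence theory of reaction-diffusion
systems with control of mass extends to reactions which depend on the
gradients of the unknowns. We show that for triangular systems the threshold
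is quadratic growth in the gradient, and that the theory fails at the
threshold. In every dimension $N\ge2$ and for any two distinct diffusion
coefficients, a single conservative reaction between two species, with a
smooth nonnegative rate of quadratic growth, may have no global weak solution,
even for constant initial data. The same system has global classical
solutions when the diffusion coefficients are equal or close, and so has every
triangular system with subquadratic growth in the gradient.
\end{abstract}

\section{Introduction}
\label{sec:intro}

We study systems of reaction-diffusion equations whose reaction terms involve
the gradients of the concentrations,
\begin{equation}\label{sys}
  \pa_t u_i - d_i\,\Delta u_i = f_i(t,x,u,\nabla u),\qquad i=1,\dots,m,
\end{equation}
together with the no-flux condition
\begin{equation}\label{neu}
  \nabla u_i\cdot\nu=0\qquad\text{on }\pa\Omega .
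\end{equation}
Here $\Omega\subset\R^N$ is a bounded domain with $C^\infty$ boundary and
outer normal $\nu$, the $d_i$ are positive constants, and the functions
$f_i=f_i(t,x,u,\xi)$ are locally Lipschitz continuous. We write
$\Omega_T=[0,T]\times\Omega$. For $u\in\R_+^m$, the reactions are assumed to
preserve positivity,
\begin{equation}\label{P}
  f_i(t,x,u,\xi)\ge0\qquad\text{if } u_i=0,
\end{equation}
and to control the mass in the strong form known as the \emph{triangular
structure}: there are constants $c_{ij}\ge0$, with $c_{ii}>0$, such that
\begin{equation}\label{T}
  \sum_{j\le i}c_{ij}\,f_j(t,x,u,\xi)\le C\Big(1+\sum_{j=1}^m u_j\Big),
  \qquad i=1,\dots,m.
\end{equation}

Initial data are called admissible if they are nonnegative, belong to
$C^2(\overline\Omega)$ and satisfy \eqref{neu}. For such data, the usual
contraction argument gives a unique maximal classical solution, which is
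nonnegative. If its existence time $T_{\max}$ is finite, then
$|u|+|\nabla u|$ is unbounded. A \emph{weak solution} on $[0,T]$ is a family
of nonnegative functions
$u_i\in C([0,T];L^1(\Omega))\cap L^1(0,T;W^{1,1}(\Omega))$ for which the
reaction terms are in $L^1(\Omega_T)$ and Duhamel's formula holds.
\bigskip

When $f$ does not depend on the gradient, conditions \eqref{P} and \eqref{T}
lead to a complete theory. Solutions are global and classical if $f$ has
polynomial growth, by the duality method of Hollis, Martin and Pierre
\cite{HMP} and Morgan \cite{Mor}. Global weak solutions exist whatever the
growth of $f$, by the $L^1$ method of Pierre \cite{Pie03,Pie10}. Neither result
restricts the diffusion coefficients. If only the total mass is controlled,
quadratic systems still have global classical solutions \cite{Kan,Sou,FMT},
while systems of higher degree may blow up \cite{PS}.

One of the open problems at the end of the survey \cite{Pie10} asks how far
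such results extend to gradient-dependent reactions. The natural class is that
of quadratic growth in $\nabla u$. For one equation, this growth is harmless:
bounded solutions are regular \cite{LSU}, and weak solutions exist under a
sign condition \cite{BMP,LM}. For systems, the closest earlier work is that of
Alaa and Mounir \cite{AM}. They obtain global weak solutions of triangular
systems of two equations with quadratic growth, under the restriction that
$f_1$ grows subquadratically in $\nabla u_2$.

We show that such a restriction is necessary, and this already for the
simplest triangular system, in which one species is converted into another:
\begin{equation}\label{pair}
  \left\{
  \begin{aligned}
    \pa_t u - a\,\Delta u &= -F(t,x,u,v,\nabla u,\nabla v),\\
    \pa_t v - b\,\Delta v &= \phantom{-}F(t,x,u,v,\nabla u,\nabla v),
  \end{aligned}
  \right.
  \qquad F\ge0 .
\end{equation}
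The boundary condition \eqref{neu} is always understood. Our main result is
the following.

\begin{prp}\label{main}
  Let $\Omega\subset\R^N$ be a smooth bounded domain and let $a,b>0$ with
  $a\ne b$. There exist $T>0$ and a $C^\infty$ function $F$ with
  \begin{equation}\label{growth}
    0\le F(t,x,u,v,\xi_1,\xi_2)\le C\,(1+|\xi_1|^2+|\xi_2|^2),
    \qquad F=0\ \text{ for } u\le\tfrac14,
  \end{equation}
  such that the following holds for all admissible initial data with
  $1\le u_0\le2$ and $0\le v_0\le2$.
  \begin{itemize}
  \item[(i)] The classical solution of \eqref{pair} has $T_{\max}=T$. The
    functions $u,v$ are bounded on $[0,T[\,\times\Omega$, but
    $|\nabla u|+|\nabla v|$ is not.
  \item[(ii)] If $N\ge2$, then \eqref{pair} has no weak solution on $[0,T']$,
    for any $T'>T$.
  \end{itemize}
\end{prp}

It has long been known that parabolic systems with quadratic growth in the
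gradient can develop singularities, see \cite{Str}, and \cite{CDY} for the
harmonic map flow, which continues as a weak solution. An example of
non-existence for quadratic systems of backward stochastic equations, with a
path-dependent terminal datum, is given in \cite{FR}. In Proposition
\ref{main} there is only one scalar nonlinearity, it has a sign, and the
breakdown is due to the inequality $a\ne b$ alone. Indeed, the next result
shows that it disappears when the diffusion coefficients are close. It also
disappears when $F=o(|\xi|^2)$, so that \eqref{growth} cannot be improved.

\begin{prp}\label{close}
  Let $F$ be locally Lipschitz continuous, with $F=0$ for $u=0$. Assume that
  for some $\Lambda,M,C,\gamma>0$ and $0\le q<2$,
  \[
    0\le F\le\Lambda\,(|\xi_1|^2+|\xi_2|^2)+C\,(1+v)^\gamma(1+|\xi|^q)
    \qquad\text{for }0\le u\le M,\ v\ge0 .
  \]
  There are $\eps_0=\eps_0(a,b,\Omega)>0$ and
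  $\delta_0=\delta_0(a,\Lambda,M,\Omega)>0$ such that, if
  \[
    \Lambda M\le\eps_0\qquad\text{or}\qquad|b-a|\le\delta_0,
  \]
  then \eqref{pair} has a global classical solution for all admissible data
  with $u_0\le M$.
\end{prp}

Below quadratic growth, the duality method carries over to all triangular
systems with little change.

\begin{prp}\label{sub}
  Assume \eqref{P}, \eqref{T} and
  $|f(t,x,u,\xi)|\le C(1+|u|)^\gamma(1+|\xi|^q)$, with $\gamma\ge0$ and
  $0\le q<2$. Then \eqref{sys}, \eqref{neu} has a global classical solution for
  all admissible data, in any dimension and for any $d_i>0$.
\end{prp}
\bigskip

Let us describe the proof of Proposition \ref{main}. As in the examples of
Pierre and Schmitt \cite{PS}, we prescribe the source first and then fit a
nonlinearity to it. The source is a sum of thin pulses. A pulse of size $\rho$
has height of order $\rho^{-2}$, and it is allowed to act only where the flux
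$a\nabla u+b\nabla v$ is of order $\rho^{-1}$ or more. This gives
\eqref{growth}. When $a\ne b$, a pulse creates enough flux to switch on the
next one, and a chain of shrinking pulses produces a jump discontinuity at time
$T$.

After $T$ we place infinitely many groups of pulses, called stages, in
disjoint time intervals which accumulate at $T$ from the right. The jump
switches on each stage, and makes it consume a fixed amount of $u$, unless the
earlier stages have disturbed it. The stages are so designed that they cannot
cause a disturbance without consuming a comparable amount of $u$. Since the
total mass is finite, there is no consistent way to leave time $T$. The logical
pattern, a sequence of events of which none can be the first, is that of
Benardete's paradox \cite{Ben}.

\begin{rem}
  All the usual \emph{a priori} estimates hold in Proposition \ref{main}. Up
  to time $T$, the concentrations are bounded and $F\in L^1$, and hence
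  $\nabla u,\nabla v\in L^2$. In particular, the $L^1$ bound on the reactions,
  which gives weak solutions in \cite{Pie03}, is no longer sufficient.
\end{rem}

\begin{rem}
  The dependence of $F$ on $(t,x)$ can be removed by adding $N+1$ equations.
  By the scaling at the start of Section \ref{sec:pair}, $F$ may be supported
  in $[0,2T]\times B$ with $T$ and the ball $B\Subset\Omega$ as small as we
  wish. Let $\pa_tw_0-\Delta w_0=1$ with $w_0(0)=0$, so that $w_0=t$. Let
  $w=(w_1,\dots,w_N)$ solve the heat equation, with an admissible datum which
  is uniformly close to a translation of the identity map, and equal to it away
  from $\pa\Omega$. For small $t$, the map $w(t,\cdot)$ is a diffeomorphism on
  a fixed ball containing $B$, and sends the rest of $\Omega$ away from
  $w(t,B)$. Thus $F$ can be written as a smooth function of
  $(w_0,w,u,\nabla u,\nabla v)$. For $N\ge2$ we get an autonomous system which
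  satisfies \eqref{P} and \eqref{T}, has quadratic growth, and has no global
  weak solution.
\end{rem}

\begin{rem}
  For $N=1$ we prove that classical solutions blow up, but we do not know
  whether weak solutions can fail to exist.
\end{rem}

Section \ref{sec:pot} compares the heat potentials of one source for two
different diffusion coefficients. Section \ref{sec:pair} contains the
construction of $F$ and the proof of Proposition \ref{main}. Propositions
\ref{close} and \ref{sub} are proved in Section \ref{sec:pos}.

\section{Comparison of two heat potentials}
\label{sec:pot}

Let $S(t)$ be the Neumann heat semigroup of $\Omega$, and let
\[
  G_dh(t)=\int_0^tS(d(t-\sigma))\,h(\sigma)\,d\sigma .
\]
We use the classical bounds (see \cite{Lun}), valid for all $t>0$,
\begin{equation}\label{sg}
  t^{1/2}\|\nabla S(t)w\|_\infty+t\,\|\Delta S(t)w\|_\infty
  +t^{3/2}\|\nabla\Delta S(t)w\|_\infty\le C\|w\|_\infty ,
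\end{equation}
and the maximal regularity estimate (see \cite{Lam})
\begin{equation}\label{mr}
  \|\Delta G_dh\|_{L^p(\Omega_T)}\le C_{d,p}\,\|h\|_{L^p(\Omega_T)},
  \qquad1<p<\infty .
\end{equation}
In the next lemma, \eqref{dual} is a form of the duality estimate of
\cite{HMP}. For $a=b$, the first bound in \eqref{grad} is the interpolation
inequality used in \cite{Kan,Sou,FMT}.

\begin{lem}\label{lem:comp}
  Let $a,b>0$ and $h\in L^1(\Omega_T)$, and assume that $|G_ah|\le M$ on
  $\Omega_T$. Then for $0<s\le t\le T$,
  \begin{equation}\label{old0}
    \Big\|\nabla\int_0^{t-s}S(b(t-\sigma))\,h(\sigma)\,d\sigma\Big\|_\infty
    \le C M s^{-1/2}.
  \end{equation}
  If in addition $|h|\le H$, then on $\Omega_T$
  \begin{equation}\label{grad}
    |\nabla G_bh|\le C\sqrt{MH},\qquad
    |\nabla(G_bh-G_ah)|\le C\,|b-a|\sqrt{MH},
  \end{equation}
  and for $1<p<\infty$
  \begin{equation}\label{dual}
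    \|G_bh\|_{L^p(\Omega_T)}\le C_p\,\|G_ah\|_{L^p(\Omega_T)} .
  \end{equation}
  The constants are independent of $T$, and locally bounded in $a,b>0$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:comp}]
  Put $w=G_ah$. Differentiating $S(b(t-\sigma))w(\sigma)$ in $\sigma$, we find
  \begin{multline}\label{ident}
    \int_0^{t-s}S(b(t-\sigma))h(\sigma)\,d\sigma\\
    =S(bs)w(t-s)+(b-a)\int_0^{t-s}\Delta S(b(t-\sigma))w(\sigma)\,d\sigma ,
  \end{multline}
  first for smooth $h$ and then for $h\in L^1$ by density. Together with
  \eqref{sg}, this gives \eqref{old0}.

  The remaining part of $G_bh(t)$, the integral over $[t-s,t]$, has a gradient
  bounded by $CH\sqrt s$. We take $s=\min(t,M/H)$ and note that \eqref{ident}
  vanishes if $s=t$. This gives the first bound in \eqref{grad}. For the second
  one, we subtract the same decomposition with $b$ replaced by $a$. By
  \eqref{sg}, the operator
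  $\nabla(S(b\sigma)-S(a\sigma))=\sigma\int_a^b\nabla\Delta S(c\sigma)\,dc$ has
  norm at most $C|b-a|\sigma^{-1/2}$ on $L^\infty$, so that every term gains a
  factor $|b-a|$.

  Finally, letting $s\to0$ in \eqref{ident} gives
  $G_bh=w+(b-a)\Delta G_bw$, and \eqref{dual} follows from \eqref{mr}.
\end{proof}

\begin{lem}\label{lem:int}
  Let $H\ge1$, $|h|\le H$ and $1<p<\infty$. Then
  \[
    \|G_dh\|_{L^\infty(\Omega_T)}\le1+C\,H^{\frac{N+2}{2p}}\,
    \|G_dh\|_{L^p(\Omega_T)} .
  \]
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:int}]
  Put $w=G_dh$ and $s=1/H$. If $t\le s$, then $|w(t)|\le1$. If $t>s$, then for
  all $\sigma\in[s/2,s]$,
  \[
    \|w(t)\|_\infty\le1+\|S(d\sigma)w(t-\sigma)\|_\infty
    \le1+Cs^{-\frac N{2p}}\|w(t-\sigma)\|_{L^p(\Omega)} .
  \]
  We average over $\sigma$ and apply H\"older's inequality.
\end{proof}

\section{The conservative system of two species}
\label{sec:pair}

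This section is devoted to Proposition \ref{main}. After a translation and a
rescaling of $x$ and $t$, we may assume that
\[
  \max(a,b)=1,\qquad d:=\min(a,b)<1,\qquad B:=\{|x|\le4N\}\subset\Omega .
\]
The singular time will be $T=1$, and only times $t\le2$ will matter.
Throughout the section, $C$ and $c$ denote positive constants which depend only
on $N$, $d$, $\Omega$ and on the fixed cut-off functions. We write
$x=(x_1,x')$, and $\|\cdot\|_1$ is the $L^1$ norm in space and time.

\subsection{Kernels and pulses}

Let $\Gamma_\delta(t,x)=(4\pi\delta t)^{-N/2}e^{-|x|^2/4\delta t}$ for $t>0$,
and $\Gamma_\delta=0$ for $t\le0$. With $*$ denoting convolution in space and
time, we set
\[
  \Phi[h]=\Gamma_2*h,\qquad
  K=-\nabla(\Gamma_1-d\,\Gamma_d)=\frac x{2t}\,(\Gamma_1-\Gamma_d).
\]
If $h\ge0$ vanishes after some time, then $\sup_x\Phi[h](t,x)$ is
nonincreasing from that time on. Clearly
\begin{equation}\label{K1}
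  |K(t,x)|\le C\,t^{-1/2}\,\Gamma_2(t,x)\le C\,(\sqrt t+|x|)^{-N-1}.
\end{equation}
Since $d<1$, there is $\lambda\ge1$ such that $\Gamma_d\le\Gamma_1/2$ for
$|x|\ge\lambda\sqrt t$. Hence, for every unit vector $e$,
\begin{equation}\label{K2}
  e\cdot K(t,x)\ge\frac{e\cdot x}{4t}\,\Gamma_1(t,x)
  \qquad\text{if } e\cdot x\ge\lambda\sqrt t>0 .
\end{equation}
This is where $a\ne b$ is used. We fix $L=2\lambda+4$.

For a pole in $B$, the difference between the Neumann heat kernel and the free
one solves the heat equation with zero initial datum. Its Neumann datum is
smooth and vanishes to infinite order at $t=0$, uniformly with respect to the
pole. This difference and its gradient are therefore bounded. Consequently, if
$h\ge0$ is supported in $[0,2]\times B$ and $\delta\in\{a,b\}$, we have on
$\Omega_2$
\begin{equation}\label{loc}
  G_\delta h\le C\big(\Phi[h]+\|h\|_1\big),\qquad
  |\nabla G_\delta h-\nabla\Gamma_\delta*h|\le C\|h\|_1 .
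\end{equation}
\medskip

Fix $\theta\in C_c^\infty(]0,1[)$ with $0\le\theta\le1$ and
$\theta\not\equiv0$, and an even function $\zeta\in C_c^\infty(]-1,1[)$ with
$\zeta\ge0$ and $\int\zeta=1$. Let $\eps\in\,]0,1]$, to be chosen later. A
\emph{pulse} with size $\rho\le1$, starting time $t_0$, centre $z$ and direction
$e$, where $|e|=1$, is a function
\[
  g(t,x)=\frac1{\eps\rho^2}\;\theta\Big(\frac{t-t_0}{\rho^2}\Big)\,
  \zeta\Big(\frac{e\cdot(x-z)}{\eps\rho}\Big)\,\psi\big(\pi(x-z)\big).
\]
Here $\pi$ is the orthogonal projection onto $e^\perp$, and $\psi$ is smooth
with $0\le\psi\le1$. If $N=1$ we take $\psi=1$. We use two kinds of pulses.
\begin{itemize}
\item A pulse is \emph{wide} if $e=e_1$, $z'=0$, and $\psi(y)$ equals $1$ for
  $|y|\le N$ and $0$ for $|y|\ge N+\rho$. Its mass is comparable to $\rho$.
\item A pulse is \emph{narrow} if $\psi(y)=\psi_0(|y|/\rho)$, where $\psi_0$ is
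  a fixed cut-off, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty[$. It
  is supported in $|x-z|\le2\rho$, and its mass is comparable to $\rho^N$.
\end{itemize}
The important point in the next lemma is \eqref{own}: on its own support, a
thin pulse contributes very little to the normal component of the flux.

\begin{lem}\label{lem:pulse}
  Let $g$ be a pulse, $t\ge t_0$ and $\vartheta=t-t_0+\rho^2$. Then
  \begin{align}
    \Phi[g](t,x)&\le C\rho\,\vartheta^{-1/2}\,e^{-c|x_1-z_1|^2/\vartheta}
      &&\text{if $g$ is wide},\label{wide}\\
    \Phi[g](t,x)&\le C\rho^N\vartheta^{-N/2}\,e^{-c|x-z|^2/\vartheta}
      &&\text{if $g$ is narrow}.\label{narrow}
  \end{align}
  In both cases,
  \begin{equation}\label{own}
    |e\cdot K*g|\le C\eps/\rho\qquad\text{on }\supp g .
  \end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:pulse}]
  By scaling and a rigid motion we may take $\rho=1$, $t_0=0$, $z=0$ and
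  $e=e_1$. Using $\psi\le1$ and integrating out $x'$, we bound $\Phi[g]$ by the
  potential of the one-dimensional pulse. This reduces \eqref{wide} to
  \eqref{narrow} with $N=1$. It also shows that
  $\Phi[g]\le C\int_0^2\sigma^{-1/2}d\sigma$ for $t\le2$, which gives
  \eqref{narrow} when $t\le2$ and $|x|\le4$. For all other $(t,x)$, we have
  $\Gamma_2(t-\sigma,x-y)\le C\vartheta^{-N/2}e^{-c|x|^2/\vartheta}$ whenever
  $0\le\sigma\le1$ and $|y|\le2$, and \eqref{narrow} follows.

  Let $p_\sigma$ be the heat kernel on $\R$, let $P_\sigma$ be the heat
  semigroup on $\R^{N-1}$, and let $\zeta_\eps=\eps^{-1}\zeta(\cdot/\eps)$.
  A change of the time variable in $d\,\Gamma_d*g$ gives
  \[
    e_1\cdot K*g\,(t,x)=-\int_0^\infty
    \big[\theta(t-\sigma)-\theta(t-\sigma/d)\big]\,
    (p_\sigma*\zeta_\eps)'(x_1)\,P_\sigma\psi(x')\,d\sigma .
  \]
  The bracket is bounded by $C\min(\sigma,1)$, and $0\le P_\sigma\psi\le1$. The
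  function $(p_\sigma*\zeta_\eps)'$ is odd and its derivative is bounded by
  $C\sigma^{-3/2}$, so that it is bounded by $C\eps\sigma^{-3/2}$ for
  $|x_1|\le\eps$. As $\min(\sigma,1)\,\sigma^{-3/2}$ is integrable, we obtain
  \eqref{own}.
\end{proof}

\subsection{An accelerating front}

For $n\ge1$, set
\[
  \rho_n=n^{-2},\qquad s_n=\sum_{i\ge n}\rho_i,\qquad
  t_n=1-2\sum_{i\ge n}\rho_i^2 ,
\]
and let $g_n$ be a wide pulse with size $\rho_n$, starting time $t_n$ and centre
$-Ls_ne_1$. The \emph{front} is $g^0=\sum_{n\ge n_0}g_n$. The integer $n_0$ will
be chosen later, large enough that $t_{n_0}\ge\frac12$ and $Ls_{n_0}\le1$. The
front is then supported in $[\frac12,1]\times B$.

\begin{lem}\label{lem:front}
  We have $\|g^0\|_1\le C$ and $\Phi[g^0]\le C$. Moreover, for $n\ge n_0$,
  \begin{equation}\label{sig0}
    e_1\cdot K*\sum_{l=n_0}^ng_l\ \ge\ \frac c{\rho_{n+1}}
    \qquad\text{on }\supp g_{n+1}.
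  \end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:front}]
  The bound on the mass is clear. For the potential we use
  \begin{equation}\label{sum}
    \sup_{j'\ge1}\ \sum_{j\ge1}j^{-1/2}\,e^{-c(j-j')^2/j}<\infty .
  \end{equation}
  Indeed, the terms with $j'/2\le j\le2j'$ form a Gaussian sum of width
  $\sqrt{j'}$, and the others are at most $e^{-cj/4}$.

  It is enough to bound $\Phi[g^0](t,x)$ for $t<1$, since the bound then
  extends to later times for every partial sum. Let $t_k\le t<t_{k+1}$. Only
  the pulses with $n\le k$ contribute, and we apply \eqref{wide} to each of
  them. We split the indices into the two ranges $k/2\le n\le k$ and $n<k/2$.
  In each range, let $n'$ minimise $|x_1+Ls_n|$, so that
  $|x_1+Ls_n|\ge\frac12|s_n-s_{n'}|$.

  In the first range, put $j=k-n+1$ and $j'=k-n'+1$. Then $\rho_n$ is
  comparable to $\rho_k$, $\vartheta$ is comparable to $j\rho_k^2$, and
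  $|s_n-s_{n'}|\ge|j-j'|\rho_k$. The contribution of this range is bounded by
  \eqref{sum}. In the second range, $\vartheta$ is comparable to $n^{-3}$ and
  $|s_n-s_{n'}|\ge|1/n-1/n'|$. The $n$-th term is thus at most
  $Cn^{-1/2}\exp(-c\,n(n-n')^2/n'^2)$. Distinguishing $n\le n'/2$ from
  $n>n'/2$, we see that
  \[
    \frac{n(n-n')^2}{n'^2}\ge\frac14\min\Big(n,\frac{(n-n')^2}n\Big),
  \]
  and \eqref{sum} applies again.

  To prove \eqref{sig0}, let $(t,x)\in\supp g_{n+1}$ and
  $(\sigma,y)\in\supp g_l$ with $l\le n$. Put $s=\rho_l+\dots+\rho_n$. Then
  $x_1-y_1\ge(L-2)s$ and $0<t-\sigma\le3s^2$. By \eqref{K2}, we have
  $e_1\cdot K(t-\sigma,x-y)\ge0$. If $l=n$, then moreover
  $t-\sigma\ge\rho_n^2$, and the part of $g_n$ where $|y'-x'|\le2\rho_n$ has
  mass at least $c\rho_n^N$. On this part, \eqref{K2} gives
  $e_1\cdot K\ge c\rho_n^{-N-1}$. Since $\rho_n\le4\rho_{n+1}$, this proves
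  \eqref{sig0}.
\end{proof}

\subsection{The stages after the singular time}
\label{sec:stages}

In this subsection $N\ge2$. The pulses of a stage will follow translates of
a closed curve which is evenly spread in space.

\begin{lem}\label{lem:curve}
  For every $\tau\in\,]0,\frac14]$ there is a smooth periodic curve
  $X:\R\to[-1,1]^N$, of some period $\ell$, with $|X'|=1$ and
  $X(\sigma)=\sigma e_1$ near $\sigma=0$, such that the image $\mu$ of the
  measure $d\sigma/\ell$ on $[0,\ell]$ satisfies
  \begin{equation}\label{mu}
    \mu(B(x,R))\le C\,R\,\max(R,\tau)^{N-1}
    \qquad\text{for all }x\in\R^N,\ R>0 .
  \end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:curve}]
  Divide $[0,1]^N$ into cubes of side $1/n$, where $n=\lceil1/\tau\rceil$, and
  put a circle of radius $1/(4n)$ in the middle of each. The uniform probability
  measure $\mu_0$ on these circles satisfies \eqref{mu}. Take a smooth closed
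  regular curve $X_0$ in $[-1,1]^N$ which is straight near the origin, with
  direction $e_1$, and contains an arc of each circle. It may cross itself. Its
  length in any ball of radius $R$ is at most $C_{X_0}R$. We obtain $X$ by
  inserting the same number of full turns on every circle. Then
  $\mu(B(x,R))\le\mu_0(B(x,R))+C_{X_0}R/\ell$, and $\ell$ is as large as we wish.
\end{proof}

Given $\tau$, we fix such a curve and take $r\in\,]0,\tau[$ very small. We set
\[
  \omega=(\tau r^{N-2})^{\frac1{N-1}},\qquad
  \cZ=\{0\}\times(\omega\Z\cap[0,1])^{N-1},\qquad
  n_*=\Big\lfloor\frac\tau{3r^2}\Big\rfloor .
\]
Note that $\omega\le\tau$, that $\omega/r\to\infty$ as $r\to0$, and that
$\#\cZ$ is comparable to $r^{2-N}/\tau$. For $z\in\cZ$ and $1\le n\le n_*$, let
$g_{n,z}$ be the narrow pulse with
\[
  \text{size } r,\quad\text{starting time } 1+2nr^2,\quad
  \text{centre } z+X(nLr),\quad\text{direction } X'(nLr).
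\]
The pulses with a given $z$ form a \emph{chain}, and $n$ is the \emph{step}.
The \emph{stage} with parameters $(\tau,r)$ is $\bar g=\sum_{n,z}g_{n,z}$. It is
supported in $[1+2r^2,1+\tau]\times B$, and its pulses have disjoint supports
if $r$ is small.

Estimate \eqref{late} below says that if each chain is stopped at an arbitrary
step, then the potential left behind is controlled, in the maximum norm, by the
mass used.

\begin{lem}\label{lem:stage}
  If $r$ is small enough in terms of $\tau$, then $c\le\|\bar g\|_1\le C$ and
  $\Phi[\bar g]\le C$. Moreover, for any integers $0\le n_z\le n_*$,
  \begin{equation}\label{late}
    \Phi\Big[\sum_{z\in\cZ}\sum_{n\le n_z}g_{n,z}\Big](t,x)
    \le C\,r^N\sum_{z\in\cZ}n_z+\tau\qquad\text{for }t\ge1+2\tau .
  \end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:stage}]
  The mass of $\bar g$ is comparable to $r^Nn_*\,\#\cZ$, hence to $1$.
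  \smallskip

  Step 1: two Gaussian sums. Write $X_n=X(nLr)$. Let $R\ge r$, and let $n$ run
  over at most $I$ consecutive integers. We compare $X_n$ with $X(\sigma)$ for
  $nLr\le\sigma\le(n+1)Lr$, and cover the union of these intervals by at most
  $1+ILr/\ell$ periods. This gives
  \begin{equation}\label{sumn}
    \sum_ne^{-c|y-X_n|^2/R^2}\le C\Big(I+\frac\ell r\Big)
    \int e^{-c|y-w|^2/2R^2}\,d\mu(w).
  \end{equation}
  By \eqref{mu}, the last integral is at most $CR\max(R,\tau)^{N-1}$. We also
  have
  \begin{equation}\label{sumz}
    \sum_{z\in\cZ}e^{-c|y-z|^2/R^2}\le
    C\big(1+(R/\omega)^{N-1}\big)\,e^{-cy_1^2/R^2}.
  \end{equation}

  Step 2: proof of \eqref{late}. It suffices to take $t=1+2\tau$. Then
  $\vartheta$ is comparable to $\tau$ for every pulse. By \eqref{narrow}, and
  \eqref{sumn} with $R=\sqrt\tau$, the chain $z$ contributes at most
  $Cr^N(n_z+\ell/r)$. Finally $Cr^{N-1}\ell\,\#\cZ\le C\ell r/\tau\le\tau$ for
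  small $r$.
  \smallskip

  Step 3: the bound on $\Phi[\bar g](t,x)$. We may assume $t\le1+\tau$. We group
  the pulses which have started before $t$ according to the power of two
  $I\ge1$ for which $Ir^2\le\vartheta<2Ir^2$. Each group involves at most $I$
  consecutive steps. With $R=r\sqrt I\le\sqrt{2\tau}$, its contribution is at
  most a constant times
  \[
    A_I=I^{-N/2}\sum_n\sum_{z\in\cZ}e^{-c|x-z-X_n|^2/R^2}.
  \]
  Observe that $I^{1-N/2}(R/\omega)^{N-1}=R/\tau$. There are four cases.
  \begin{itemize}
  \item $R\ge\tau$. Then $R\ge\omega$, and $I\ge\ell/r$ if $r$ is small. By
    \eqref{mu}, any slab $\{|w_1-x_1|\le R\}$ has $\mu$-measure at most $CR$.
    Using \eqref{sumn} and then \eqref{sumz}, we get $A_I\le CR^2/\tau$.
  \item $R<\tau$ and $N\ge3$. Then \eqref{sumz} alone gives
    $A_I\le C(I^{-1/2}+R/\tau)$.
  \item $R<\tau$, $N=2$ and $I>r^{-1/2}$. Here $\omega=\tau$ and
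    $\#\cZ\le2/\tau$, so that \eqref{sumn} gives $A_I\le C(R+\ell I^{-1/2})$.
  \item $R<\tau$, $N=2$ and $I\le r^{-1/2}$. The points $X_n$ lie on an arc of
    length at most $L\sqrt r$. For small $r$, this arc is shorter than $\tau$
    and $|X_n-X_{n'}|\ge r|n-n'|$. Write each Gaussian as the square of its
    square root. The sum of the square roots over $n$ is at most $C\sqrt I$.
    Their maximum over $n$ has a bounded sum over $z$, because $\cZ$ has
    spacing $\tau>R$. Hence $A_I\le CI^{-1/2}$.
  \end{itemize}
  Summing over the powers of two, we obtain
  $\Phi[\bar g]\le C(1+\ell r^{1/4})\le C$ for small $r$.
\end{proof}

We next estimate the flux which reaches a pulse of the stage. Steps $n'<1$ are
omitted in the following statement.

\begin{lem}\label{lem:signal}
  Let $J\ge1$ be an integer, and let $r$ be small enough in terms of $\tau$,
  $J$ and $n_0$. Let $e$ be the direction of $g_{n,z}$. On $\supp g_{n,z}$, the
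  following holds.
  \begin{itemize}
  \item[(i)] $e\cdot K*g_{n',z}\ge0$ for $n-J\le n'<n$, and
    $e\cdot K*g_{n-1,z}\ge c/r$ if $n\ge2$.
  \item[(ii)] $e\cdot K*g^0\ge0$ if $n\le J$, and $e\cdot K*g^0\ge c/r$ if $n=1$.
  \item[(iii)] $\displaystyle\sum_{\tilde z\ne z}\ \sum_{n-J\le n'\le n}
    |K|*g_{n',\tilde z}\le\frac{CJ}r\Big(\frac r\omega\Big)^{N+1}$.
  \end{itemize}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:signal}]
  Let $(t,x)\in\supp g_{n,z}$.

  (i) Let $(\sigma,y)\in\supp g_{n-i,z}$ with $1\le i\le J$. Since $X$ is
  smooth, $e\cdot(X_n-X_{n-i})\ge(iL-1)r$ for small $r$. Therefore
  $e\cdot(x-y)\ge(L-4)\,ir$, while $r^2\le t-\sigma\le3i^2r^2$. So \eqref{K2}
  applies. For $i=1$ it gives $e\cdot K\ge cr^{-N-1}$, and the pulse has mass
  at least $cr^N$.

  (ii) For $n\le J$ and small $r$, we have $e=e_1$ and $X_n=nLre_1$. If
  $(\sigma,y)\in\supp g_l$, then $x_1-y_1\ge(L-1)(nr+s_l)$ and
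  $2r^2\le t-\sigma\le3(nr+s_l)^2$, so that \eqref{K2} applies again. Now let
  $n=1$, and let $l_0$ be the first index with $s_{l_0}\le r$. For small $r$, we
  have $l_0\ge n_0$ and $s_{l_0}\ge r/2$. The part of $\sum_{l\ge l_0}g_l$ where
  $|y'-x'|\le r$ has mass at least $cr^{N-1}s_{l_0}\ge cr^N$, and on it
  $e_1\cdot K\ge cr^{-N-1}$.

  (iii) Since $\omega/r\to\infty$, the pulse $g_{n',\tilde z}$ is supported at
  distance at least $|z-\tilde z|/2$ from $x$. By \eqref{K1}, it contributes at
  most $Cr^N|z-\tilde z|^{-N-1}$. We then sum over $\tilde z$ and $n'$.
\end{proof}

\subsection{The reaction rate}

Let $\kappa\in\,]0,1]$, to be chosen below, and let $u_0,v_0$ be as in
Proposition \ref{main}. To a source $h\ge0$ supported in $[0,2]\times B$ we
associate
\begin{equation}\label{uv}
  u=S(at)u_0-\kappa\,G_ah,\qquad v=S(bt)v_0+\kappa\,G_bh,\qquad
  Q=\frac{a\nabla u+b\nabla v}\kappa .
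\end{equation}
Suppose that $\kappa G_ah\le2$ up to some time $t\in[\frac12,2]$. Integrating
over $\Omega$, we see that the mass of $h$ up to time $t$ is at most
$2|\Omega|/\kappa$. Since $\nabla(b\Gamma_b-a\Gamma_a)=\pm K$, estimates
\eqref{sg}, \eqref{loc} and \eqref{old0} show that at time $t$,
\begin{equation}\label{err}
  \big|\,|Q|-|K*h|\,\big|\le\frac C\kappa,
\end{equation}
\begin{equation}\label{old}
  \big|K*(h\one_{[0,t-s]})\big|\le\frac C{\kappa\sqrt s}
  \qquad\text{for }0<s\le t .
\end{equation}
We now choose the parameters, in the following order.
\begin{itemize}
\item[(a)] $4\eta$ is the smallest of the constants $c$ in \eqref{sig0} and in
  Lemma \ref{lem:signal}.
\item[(b)] $\kappa$ is so small that $\kappa G_ag^0\le\frac18$, and
  $\kappa G_a\bar g\le\frac18$ for every stage $\bar g$ as in Lemma
  \ref{lem:stage}. This is possible by \eqref{loc} and Lemmas \ref{lem:front}
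  and \ref{lem:stage}, whose constants do not depend on $\eps$, $n_0$, $\tau$
  or $r$.
\item[(c)] $J$ is so large that the right-hand side of \eqref{old} is at most
  $\eta/(4r)$ whenever $s\ge Jr^2$.
\item[(d)] $\eps$ is so small that the right-hand side of \eqref{own} is at most
  $\eta/(4\rho)$.
\item[(e)] $n_0$ is so large that the right-hand side of \eqref{err} is at most
  $\eta/(4\rho_{n_0})$.
\item[(f)] If $N\ge2$, we set $\tau_1=\frac14$. Given $\tau_k$, we take
  $r_k\le\rho_{n_0}$ so small that all of Subsection \ref{sec:stages} applies,
  that the bound in Lemma \ref{lem:signal}\,(iii) is at most $\eta/(4r_k)$, and
  that $Jr_k^N\,\#\cZ\le\tau_k$. We call $g^k$ the stage with parameters
  $(\tau_k,r_k)$, and we set $\tau_{k+1}=r_k^2$.
\end{itemize}
Stage $k$ takes place during $I_k=[1+2\tau_{k+1},1+\tau_k]$. Thus stages with a
\emph{larger} index come \emph{earlier}, and $\sum\tau_k<\infty$. If $N=1$ there
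are no stages.

Let $(g_\alpha)$ be the family of all pulses of the front and of the stages,
except for the first pulse $g_{n_0}$, and let $\rho_\alpha$ be their sizes. Put
$g=g_{n_0}+\sum_\alpha g_\alpha$. Take smooth functions
$\varphi,\chi:\R\to[0,1]$ such that $\varphi=0$ on $]-\infty,\frac14]$,
$\varphi=1$ on $[\frac12,\infty[$, $\chi=0$ on $]-\infty,1]$ and $\chi=1$ on
$[2,\infty[$. We define
\begin{equation}\label{F}
  F=\kappa\,\varphi(u)\Big[g_{n_0}(t,x)+\sum_\alpha g_\alpha(t,x)\,
  \chi\Big(\frac{\rho_\alpha\,|a\xi_1+b\xi_2|}{\kappa\eta}\Big)\Big].
\end{equation}
The term $\alpha$ vanishes unless
$\rho_\alpha^{-1}\le|a\xi_1+b\xi_2|/(\kappa\eta)$. For $\xi$ in a bounded set,
this leaves finitely many terms, so that $F$ is of class $C^\infty$. The pulses
have disjoint supports and $g_\alpha\le C\eps^{-1}\rho_\alpha^{-2}$. Hence $F$
satisfies \eqref{growth}.

\subsection{Blow-up and non-existence of weak solutions}

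From now on, $(u,v)$ is a weak solution of \eqref{pair} on $[0,T']$, with
$T'\le2$ and $F$ given by \eqref{F}. Let
$h=\kappa^{-1}F(t,x,u,v,\nabla u,\nabla v)$. Then \eqref{uv} holds,
$h\in L^1$ and $0\le h\le g$. Since $u\ge0$, we have $\kappa G_ah\le2$, so that
\eqref{err} and \eqref{old} are available.

The first lemma gives a criterion for pulses to act at full strength.

\begin{lem}\label{lem:full}
  Let $I=[t',t'']\subset[0,T']$ be an interval which does not contain $1$. Let
  $\tilde h=h$ before $t'$ and $\tilde h=g$ on $I$. Assume that during $I$,
  \[
    \kappa\,G_a\tilde h\le\tfrac12,\qquad\text{and}\qquad
    |K*\tilde h|\ge3\eta/\rho_\alpha\ \text{ on }\supp g_\alpha
    \text{ for every }\alpha .
  \]
  Then $h=g$ on $I$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:full}]
  Let $\tilde u,\tilde v,\tilde Q$ be associated with $\tilde h$ by \eqref{uv}.
  During $I$ we have $\tilde u\ge\frac12$. By \eqref{err} and (e), we also have
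  $|\tilde Q|\ge2\eta/\rho_\alpha$ on $\supp g_\alpha$. Therefore
  $F(t,x,\tilde u,\tilde v,\nabla\tilde u,\nabla\tilde v)=\kappa\tilde h$ on $I$.
  Only finitely many pulses meet $I$, so that $F$ is globally Lipschitz
  continuous in $(u,\xi)$ for $t\in I$. By \eqref{sg}, the bounded function
  $D(t)=\|h(t)-\tilde h(t)\|_\infty$ satisfies
  $D(t)\le C_I\int_{t'}^t(t-\sigma)^{-1/2}D(\sigma)\,d\sigma$ for almost every
  $t\in I$. It follows that $D=0$.
\end{proof}

The second lemma is the key to non-existence. It holds however the solution
behaves during the stage.

\begin{lem}\label{lem:cost}
  Let $N\ge2$ and $I_k\subset[0,T']$, and put $h_k=h\one_{I_k}$. There is a
  constant $C_1$, independent of $k$, such that
  \[
    \Phi[h_k](t,x)\le C_1\big(\|h_k\|_1+\tau_k\big)
    \qquad\text{for }t\ge1+2\tau_k .
  \]
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:cost}]
  Write $r=r_k$, and let $h_{n,z}$ be the restriction of $h$ to the support of
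  the pulse $g_{n,z}$ of stage $k$. We call this pulse \emph{active} if
  $\|h_{n,z}\|_1>0$. We claim that for some $c_1>0$, independent of $k$,
  \begin{equation}\label{back}
    g_{n,z}\text{ active and }n>J\quad\Longrightarrow\quad
    \sum_{n'=n-J}^{n-1}\|h_{n',z}\|_1\ge c_1r^N .
  \end{equation}
  Suppose that the sum is less than $c_1r^N$, and consider $K*h$ on
  $\supp g_{n,z}$. Everything before step $n-J$, including the front and the
  earlier stages, contributes at most $\eta/(4r)$, by \eqref{old} and (c). The
  steps $n-J,\dots,n$ of the other chains contribute at most $\eta/(4r)$, by
  (f). The steps $n-J,\dots,n-1$ of the chain $z$ have ended at least $r^2$
  earlier. By \eqref{K1} they contribute at most $Cc_1/r$, and we choose $c_1$
  so that this is $\eta/(8r)$. With \eqref{err} and (e), we obtain
  \[
    |Q|\le\frac{7\eta}{8r}+|K*h_{n,z}|\qquad\text{on }\supp g_{n,z}.
  \]
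  Let $t_*$ be the largest time before which $h_{n,z}$ vanishes almost
  everywhere. For $t>t_*$ we have
  $|K*h_{n,z}|\le C\|g_{n,z}\|_\infty\sqrt{t-t_*}$. Hence $|Q|<\eta/r$ on
  $\supp g_{n,z}$ for a short time after $t_*$. By \eqref{F}, $h_{n,z}$ vanishes
  during that time. This contradicts the choice of $t_*$ and proves
  \eqref{back}.

  Let $n_z$ be the last active step of the chain $z$, with $n_z=0$ if there is
  none. By \eqref{back}, every active step $n>J$ has an active step among its
  $J$ predecessors. The chain therefore has at least $(n_z-J)/J$ active steps
  $n>J$. We sum \eqref{back} over these steps. Each pulse is counted at most $J$
  times, so that
  \[
    \sum_n\|h_{n,z}\|_1\ge c_1J^{-2}\,r^N(n_z-J).
  \]
  Summing over $z$ and using (f), we get
  $r^N\sum_zn_z\le J^2c_1^{-1}\|h_k\|_1+\tau_k$. Since
  $h_k\le\sum_z\sum_{n\le n_z}g_{n,z}$, the lemma follows from \eqref{late}.
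\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
  (i) We apply Lemma \ref{lem:full} with $I=[0,t'']$, where $t''<1$ and
  $t''\le T'$. Then $\tilde h=g^0$, and $\kappa G_ag^0\le\frac18$ by (b). On
  $\supp g_n$ with $n>n_0$, later pulses do not contribute to $K*g^0$. Hence
  \eqref{sig0}, (a) and (d) give
  $e_1\cdot K*g^0\ge(4\eta-\eta/4)/\rho_n$. So every weak solution has $h=g^0$
  for $t<1$.

  This applies to the classical solution. As $g^0$ is smooth for $t<1$, that
  solution exists on $[0,1[$. It is bounded, by \eqref{loc} and Lemma
  \ref{lem:front}. Its gradient is unbounded, since $|Q|\ge2\eta/\rho_n$ on
  $\supp g_n$ for $n>n_0$.
  \medskip

  (ii) Let $N\ge2$, and suppose that there is a weak solution with $T'>1$. We
  may assume $T'\le2$. Since $h\in L^1$,
  \begin{equation}\label{finite}
    \sum_k\|h_k\|_1<\infty ,
  \end{equation}
  where the sum runs over the $k$ with $I_k\subset[0,T']$. We show that
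  $h_k=g^k$ for all large $k$.

  Write $r=r_k$, and let $h^-=\sum_{l>k}h_l$ be the source of the earlier
  stages. By Lemma \ref{lem:cost} and \eqref{finite},
  \[
    \sup_{I_k\times\R^N}\Phi[h^-]\le C_1\sum_{l>k}\big(\|h_l\|_1+\tau_l\big)
    \longrightarrow0\qquad\text{as }k\to\infty .
  \]
  Moreover $\|h^-\|_1\to0$, and $h^-$ vanishes after time $1+r^2$, while $I_k$
  starts at $1+2r^2$. By \eqref{loc} and \eqref{K1}, we thus have during $I_k$,
  for large $k$,
  \begin{equation}\label{early}
    \kappa\,G_ah^-\le\frac14,\qquad
    |K*h^-|\le\frac Cr\,\Phi[h^-]\le\frac\eta{4r}.
  \end{equation}

  We check the assumptions of Lemma \ref{lem:full} for $I=I_k$, with
  $\tilde h=g^0+h^-+g^k$. By (b) and \eqref{early}, we have
  $\kappa G_a\tilde h\le\frac12$ during $I_k$. In particular \eqref{old} applies
  to $\tilde h$. Let $g_{n,z}$ be a pulse of stage $k$, with direction $e$. We
  bound $e\cdot K*\tilde h$ from below on its support. The pulse itself
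  contributes at least $-\eta/(4r)$, by (d). So do the steps $n-J,\dots,n$ of
  the other chains, by (f). The remaining terms are treated as follows.
  \begin{itemize}
  \item If $n>J$, the $J$ preceding pulses of the chain $z$ contribute at least
    $4\eta/r$, by Lemma \ref{lem:signal}\,(i). Everything before step $n-J$
    contributes at least $-\eta/(4r)$, by (c).
  \item If $n\le J$, the front and the preceding pulses of the chain $z$
    together contribute at least $4\eta/r$, by Lemma \ref{lem:signal}\,(i) and
    (ii). The earlier stages contribute at least $-\eta/(4r)$, by \eqref{early}.
  \end{itemize}
  In both cases $e\cdot K*\tilde h\ge3\eta/r$. Lemma \ref{lem:full} gives
  $h_k=g^k$. By Lemma \ref{lem:stage}, we then have $\|h_k\|_1\ge c$ for all
  large $k$, which contradicts \eqref{finite}.
\end{proof}

\section{Global existence: close diffusion rates and subquadratic growth}
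\label{sec:pos}

For an admissible datum $w$, we have $S(t)w=w+G_1(\Delta w)(t)$, so that
$\nabla S(t)w$ is bounded on bounded time intervals. By \eqref{sg}, a classical
solution can therefore be continued as long as its reaction terms stay bounded.

\begin{proof}[Proof of Proposition \ref{close}]
  Suppose that $T_{\max}<\infty$. Then
  $H=H(t)=1+\|F\|_{L^\infty(\Omega_t)}$ tends to infinity as $t\to T_{\max}$.
  The symbols $O$ and $o$ refer to this limit, and $C$ depends only on $a$, $b$
  and $\Omega$, locally uniformly in $a,b$.

  We have $0\le u\le M$ and $0\le G_aF\le M$. By \eqref{dual} and Lemma
  \ref{lem:int}, $\|v\|_{L^\infty(\Omega_t)}=O(H^\beta)$ for every $\beta>0$. By
  \eqref{grad}, we have on $\Omega_t$
  \begin{gather*}
    |\nabla u|+|\nabla v|\le C\sqrt{MH}+O(1),\\
    |\nabla(u+v)|\le C|b-a|\sqrt{MH}+O(1).
  \end{gather*}
  Since $q<2$, it follows that
  $F\le\Lambda(|\nabla u|^2+|\nabla v|^2)+o(H)$ on $\Omega_t$. In particular
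  $H\le C\Lambda MH+o(H)$, which is impossible if $\Lambda M$ is small. This
  settles the first case.

  For the second case, we use
  $|\nabla v|^2\le2|\nabla u|^2+2|\nabla(u+v)|^2$ and get
  \begin{equation}\label{scalar}
    F\le3\Lambda|\nabla u|^2+\big(C\Lambda M|b-a|^2+o(1)\big)H
    \qquad\text{on }\Omega_t .
  \end{equation}
  Let $A(t)=\|\nabla u\|_{L^\infty(\Omega_t)}$. If $|b-a|$ is small, then
  \eqref{scalar} gives $H\le4\Lambda A^2$ for $t$ near $T_{\max}$, and so
  $A(t)\to\infty$.

  Assume that no $\delta_0$ has the required property. Then there are
  $b_n\to a$, and systems and data with the same $\Lambda$ and $M$, whose
  solutions $(u_n,v_n)$ blow up. For each $n$, we choose $(t_n,x_n)$ such that
  $A_n=|\nabla u_n(t_n,x_n)|$ is the maximum of $|\nabla u_n|$ up to time $t_n$.
  We take $t_n$ so close to the blow-up time that $A_n\ge n$, $t_nA_n^2\ge n$,
  and the term $o(1)$ in \eqref{scalar} is at most $1/n$. For $s\le0$, the
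  functions $U_n(s,y)=u_n(t_n+s/A_n^2,\,x_n+y/A_n)$ satisfy
  \begin{gather*}
    0\le U_n\le M,\qquad|\nabla U_n|\le1=|\nabla U_n(0,0)|,\\
    |\pa_sU_n-a\Delta U_n|\le3\Lambda|\nabla U_n|^2+\eps_n,
    \qquad\eps_n\to0 .
  \end{gather*}
  By the interior and boundary $L^p$ estimates for the heat equation, a
  subsequence converges locally uniformly, together with its gradient. The limit
  $U$ is defined for all $s\le0$, either on $\R^N$ or on a half-space with the
  Neumann condition. In the latter case we extend it by even reflection. Then
  \[
    0\le U\le M,\qquad|\pa_sU-a\Delta U|\le3\Lambda|\nabla U|^2,\qquad
    |\nabla U(0,0)|=1 .
  \]
  By \cite[Chapter V, Theorem 1.1]{LSU}, a function with the first two
  properties in a backward unit cylinder is H\"older continuous in the cylinder
  of half the size, with exponent and norm depending only on $N$, $a$, $\Lambda$
  and $M$. We apply this to $U(R^2s,Ry)$ and let $R\to\infty$. It follows that
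  $U$ is constant, which contradicts the third property.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sub}]
  Suppose that $T_{\max}<\infty$, and fix $1<p<\infty$. The constants below do
  not depend on $t<T_{\max}$. Put $U=1+\sum_ju_j$ and
  $w_i=G_{d_i}f_i=u_i-S(d_it)u_i(0)$. Since $u_i\ge0$, and by \eqref{T},
  \[
    -C\le c_{ii}\,w_i\le C\,G_{d_i}U-\sum_{j<i}c_{ij}\,G_{d_i}f_j .
  \]
  By \eqref{dual}, we have
  $\|G_{d_i}f_j\|_{L^p(\Omega_t)}\le C\|w_j\|_{L^p(\Omega_t)}$. An induction on
  $i$ then gives
  \[
    \|U\|_{L^p(\Omega_t)}\le C+C\sum_i\|w_i\|_{L^p(\Omega_t)}
    \le C+C\sum_i\|G_{d_i}U\|_{L^p(\Omega_t)} .
  \]
  Moreover $\|G_{d_i}U(\sigma)\|_{L^p(\Omega)}\le C\|U\|_{L^p(\Omega_\sigma)}$.
  Hence $y(t)=\|U\|^p_{L^p(\Omega_t)}$ satisfies $y(t)\le C+C\int_0^ty$. By
  Gronwall's lemma, $U$ and the $w_i$ are bounded in $L^p(\Omega_t)$.

  Let $H=1+\|f\|_{L^\infty(\Omega_t)}$ and $\beta=(N+2)/(2p)$. Lemma
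  \ref{lem:int} and \eqref{grad} give $|u|\le CH^\beta$ and
  $|\nabla u|\le CH^{(1+\beta)/2}$ on $\Omega_t$. By the growth assumption,
  \[
    H\le C\,H^{\gamma\beta+q(1+\beta)/2}.
  \]
  Since $q<2$, the exponent is less than $1$ when $p$ is large. So $H$ stays
  bounded as $t\to T_{\max}$, which is a contradiction.
\end{proof}

\begin{thebibliography}{Pie10}

\bibitem[AM]{AM} N. Alaa, I. Mounir, \textit{Global existence for
reaction-diffusion systems with mass control and critical growth with respect
to the gradient}, J. Math. Anal. Appl. \textbf{253} (2001), pp. 532--557.

\bibitem[Ben]{Ben} J. A. Benardete, Infinity: An Essay in Metaphysics,
Clarendon Press, Oxford, 1964.

\bibitem[BMP]{BMP} L. Boccardo, F. Murat, J.-P. Puel, \textit{Existence results
for some quasilinear parabolic equations}, Nonlinear Anal. \textbf{13} (1989),
pp. 373--392.

\bibitem[CDY]{CDY} K.-C. Chang, W.-Y. Ding, R. Ye, \textit{Finite-time blow-up
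of the heat flow of harmonic maps from surfaces}, J. Differential Geom.
\textbf{36} (1992), pp. 507--515.

\bibitem[FMT]{FMT} K. Fellner, J. Morgan, B. Q. Tang, \textit{Global classical
solutions to quadratic systems with mass control in arbitrary dimensions},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{37} (2020), pp. 281--307.

\bibitem[FR]{FR} C. Frei, G. dos Reis, \textit{A financial market with
interacting investors: does an equilibrium exist?}, Math. Financ. Econ.
\textbf{4} (2011), pp. 161--182.

\bibitem[HMP]{HMP} S. L. Hollis, R. H. Martin, M. Pierre, \textit{Global
existence and boundedness in reaction-diffusion systems}, SIAM J. Math. Anal.
\textbf{18} (1987), pp. 744--761.

\bibitem[Kan]{Kan} Ya. I. Kanel', \textit{Solvability in the large of a system
of reaction-diffusion equations with the balance condition}, Differential
Equations \textbf{26} (1990), pp. 331--339.

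\bibitem[LSU]{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva,
Linear and Quasi-linear Equations of Parabolic Type, Amer. Math. Soc.,
Providence, 1968.

\bibitem[Lam]{Lam} D. Lamberton, \textit{\'Equations d'\'evolution lin\'eaires
associ\'ees \`a des semi-groupes de contractions dans les espaces $L^p$},
J. Funct. Anal. \textbf{72} (1987), pp. 252--262.

\bibitem[LM]{LM} R. Landes, V. Mustonen, \textit{On parabolic initial-boundary
value problems with critical growth for the gradient}, Ann. Inst. H. Poincar\'e
Anal. Non Lin\'eaire \textbf{11} (1994), pp. 135--158.

\bibitem[Lun]{Lun} A. Lunardi, Analytic Semigroups and Optimal Regularity in
Parabolic Problems, Birkh\"auser, Basel, 1995.

\bibitem[Mor]{Mor} J. Morgan, \textit{Global existence for semilinear parabolic
systems}, SIAM J. Math. Anal. \textbf{20} (1989), pp. 1128--1144.

\bibitem[Pie03]{Pie03} M. Pierre, \textit{Weak solutions and supersolutions in
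$L^1$ for reaction-diffusion systems}, J. Evol. Equ. \textbf{3} (2003),
pp. 153--168.

\bibitem[Pie10]{Pie10} M. Pierre, \textit{Global existence in
reaction-diffusion systems with control of mass: a survey}, Milan J. Math.
\textbf{78} (2010), pp. 417--455.

\bibitem[PS]{PS} M. Pierre, D. Schmitt, \textit{Blowup in reaction-diffusion
systems with dissipation of mass}, SIAM Rev. \textbf{42} (2000), pp. 93--106.

\bibitem[Sou]{Sou} Ph. Souplet, \textit{Global existence for reaction-diffusion
systems with dissipation of mass and quadratic growth}, J. Evol. Equ.
\textbf{18} (2018), pp. 1713--1720.

\bibitem[Str]{Str} M. Struwe, \textit{A counterexample in regularity theory for
parabolic systems}, Czechoslovak Math. J. \textbf{34} (1984), pp. 183--188.

\end{thebibliography}

\end{document}
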